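\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{Th}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Property}
\newtheorem{pro}{Proposition}
\newtheorem{Ex}{Example}
\newcommand{\E}{{\rm E}}
\newcommand{\e}{{\rm e}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\mk}{\leftrightarrow}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bS}{\bm{S}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bt}{\bm{t}}
\newcommand{\sleq}[1]{\stackrel{\rm(#1)}{\leq}}
\newcommand{\sgeq}[1]{\stackrel{\rm(#1)}{\geq}}
\newcommand{\seq}[1]{\stackrel{\rm(#1)}{=}}
\newcommand{\fin}{\hfill\IEEEQED}

\begin{document}
\title{The Identification Capacity of Channels with Noncausal State Information and Its Exponential Strong Converse}
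\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identification via a discrete memoryless channel whose states are known in advance to the encoder alone, under a distortion constraint. The model contains the watermark identification problem of Steinberg and Merhav, for which only bounds on the capacity have been known. We show that their lower bound is the capacity, and that at every higher rate the sum of the two error probabilities approaches one exponentially fast. The proof combines Oohama's information spectrum approach to exponential strong converses with an analytic continuation argument for noisy functions.
\end{abstract}

\section{Identification via Channels with States}

Let ${\cal S},{\cal X},{\cal Y}$ be finite sets of states, inputs and outputs. The states are i.i.d.\ with a distribution $P_S$ of full support, and the channel $W(y|s,x)$ is memoryless. We put $\cT:={\cal S}\times{\cal X}$ and write $t=(s,x)$. Boldface letters denote sequences of length $n$. The memoryless extension of a channel is denoted by the same letter as the channel, and $QW$ is the output distribution for the input distribution $Q$. Logarithms are natural, and $h$ is the binary entropy function.

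We are given a level $\Delta>0$ and a distortion measure $d:\cT\to[0,\infty)$ with $\min_x d(s,x)=0$ for every $s$. Set $d(\bt):=\frac1n\sum_k d(t_k)$. The choice $d\equiv0$ removes the constraint. We assume that $W(\cdot|s,x)$ depends on $x$ for at least one $s$, since otherwise the encoder has no influence on the output.

An $(n,N)$ identification code consists of stochastic encoders $\varphi_i(\bm x|\bm s)$ and decision sets ${\cal D}_i\subseteq{\cal Y}^n$, $i=1,\dots,N$. Each encoder is supported on $\{d(\bm s,\bm x)\le\Delta\}$. A receiver interested in message $j$ declares that $j$ was sent if the output lies in ${\cal D}_j$. With $Q_i(\bm s,\bm x):=P_S^n(\bm s)\varphi_i(\bm x|\bm s)$, the error probabilities of the two kinds are
\[
{\rm P}_{\rm e,1}^{(n)}:=\max_i Q_iW({\cal D}_i^c),\qquad
{\rm P}_{\rm e,2}^{(n)}:=\max_{i\ne j}Q_iW({\cal D}_j).
\]
A rate $R$ is $(\varepsilon_1,\varepsilon_2)$-{\it achievable} if there are $(n,N_n)$ codes with
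\[
\liminf_{n\to\infty}\frac1n\log\log N_n\ge R,\qquad
\limsup_{n\to\infty}{\rm P}_{{\rm e},\nu}^{(n)}\le\varepsilon_\nu,\quad\nu=1,2.
\]
The supremum of these rates is denoted by $C_{\rm ID}(\varepsilon_1,\varepsilon_2)$, and $C_{\rm ID}:=C_{\rm ID}(0,0)$ is the identification capacity. In watermarking, $\bm s$ is a covertext, $\bm x$ is its marked version, and $W(y|s,x)=W(y|x)$ is the attack.

To state the known results, let ${\cal P}(\Delta)$ be the set of distributions of $(U,S,X,Y)$ such that
\[
S\sim P_S,\quad U\mk(S,X)\mk Y,\quad P_{Y|SX}=W,\quad \E d(S,X)\le\Delta,\quad|{\cal U}|\le|\cT|+1.
\]
Set
\[
C(\Delta):=\max\{I(U;Y):\ P_{USXY}\in{\cal P}(\Delta),\ I(U;S)\le I(U;Y)\}.
\]

\begin{pr}\label{pr:C}
\quad
\begin{itemize}
\item[a)] Allowing an arbitrary alphabet for $U$ does not increase $C(\Delta)$.
\item[b)] $C(\Delta)$ is the supremum of $I(U;Y)$ under the strict constraints $I(U;S)<I(U;Y)$ and $\E d(S,X)<\Delta$.
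\end{itemize}
\end{pr}

This property is proved in Appendix \ref{ap:C}.

Identification codes were introduced by Ahlswede and Dueck \cite{AD1}; see \cite{survey} for a recent survey. Transmission over the present channel was treated by Gel'fand and Pinsker \cite{GP}. Steinberg and Merhav \cite{SM} posed the identification problem for watermarking. They found the capacity when the decoder also knows the covertext. When only the encoder knows it, they obtained upper and lower bounds. Their lower bound is the following.

\begin{Th}[Steinberg and Merhav \cite{SM}]\label{th:SM}
$C_{\rm ID}\ge C(\Delta)$.
\end{Th}

Since we allow $W$ to depend on the state, we include a proof in Appendix \ref{ap:SM}. The scheme first creates common randomness at rate $I(U;Y)$ and then sends a short tag, as in \cite{AD2}. Ahlswede and Cai \cite{AC} extended the lower bound to compound attacks and to keys. For a known attack they determined the corresponding common randomness capacity, in the sense of \cite{ACs}. To our knowledge, no matching converse for identification has been published, even for vanishing error probabilities.

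The standard tool for such converses is the resolvability method of Han and Verd\'u \cite{HV}, which replaces each $Q_i$ by a small sample. It leads to the upper bound
\begin{equation}
\overline C(\Delta):=\max_{{\cal P}(\Delta)}I(S,X;Y).\label{eq:res}
\end{equation}
This method makes almost no use of the fact that $Q_i$ must spread over all state sequences and so cannot be concentrated on a codebook. A related difficulty for broadcast channels is discussed in \cite{BL}. Our aim is to close the gap between $C(\Delta)$ and $\overline C(\Delta)$.

\section{Main Results}

\subsection{Capacity and Exponential Strong Converse}

\begin{Th}\label{th:main}
For every $R>C(\Delta)$ there are $c>0$ and $n_0$ such that every $(n,N)$ code with $n\ge n_0$ and $N\ge\exp(\e^{nR})$ satisfies
\[
{\rm P}_{\rm e,1}^{(n)}+{\rm P}_{\rm e,2}^{(n)}\ge1-\e^{-cn}.
\]
\end{Th}

Together with Theorem \ref{th:SM}, this gives the following.

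\begin{co}\label{co:cap}
If $\varepsilon_1,\varepsilon_2\ge0$ and $\varepsilon_1+\varepsilon_2<1$, then $C_{\rm ID}(\varepsilon_1,\varepsilon_2)=C(\Delta)$.
\end{co}

The capacity does not depend on the form of the distortion constraint.

\begin{co}\label{co:avg}
If we require only $\E_{Q_i}d(\bT)\le\Delta$ for every $i$, we still have $C_{\rm ID}=C(\Delta)$.
\end{co}

Side information at the decoder is covered by making it part of $Y$. The next example shows that (\ref{eq:res}) can exceed the capacity by an arbitrarily large factor.

\begin{Ex}
Let $S$ be a uniform bit, let $d$ be the Hamming distortion, and let the attack be a binary symmetric channel with crossover probability $p\in(0,1/2)$. Then $\overline C(\Delta)=\log2-h(p)$ for every $\Delta>0$.

The capacity has this value if and only if $\Delta\ge p$. For sufficiency, let $U=X$ differ from $S$ by independent Bernoulli$(p)$ noise. For necessity, $I(U;Y)=\log2-h(p)$ forces $X$ to be a function of $U$. If $\Delta<p$, this gives $I(U;S)\ge\log 2-h(\Delta)>I(U;Y)$.

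Moreover, $C(\Delta)\to0$ as $\Delta\to0$. Indeed, any limit of optimizers has $X=S$, and then $I(U;S)\le I(U;Y)\le(1-2p)^2I(U;S)$ by \cite{AG}.
\end{Ex}

We do not determine the best constant $c$ in Theorem \ref{th:main}, and we do not treat the compound attacks of \cite{AC}.

\subsection{Method}

For asymmetric broadcast channels, Oohama \cite{Oo} bounded the probability that several information densities are simultaneously large. He tilted the joint distribution, used an auxiliary variable containing the past of one sequence and the future of another, and imposed the channel law only through a divergence penalty. Lemma \ref{lm:spec} below carries this idea over to our model. It says that a variable $K$ which loses almost no information in the channel has rate at most about $C(\Delta)$, except with exponentially small probability. Our proof uses a single change of measure, as in \cite{TW}, in place of the recursive tilting of \cite{Oo}.

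An identification code does not come with such a variable $K$. We create one by a random walk that alternates between the channel and its posterior. The starting point of a long walk can serve as $K$, so about $\e^{nC(\Delta)}$ starting points reach almost all outputs. We then show that a noisy function can be extrapolated along the walk from subexponentially many values near the start. Hence each message has a description of length about $\e^{nC(\Delta)}$, and two messages with the same description cannot be told apart. The exponential decay in Lemma \ref{lm:spec} is needed for this argument even when the error probabilities tend to zero.

Three further ideas are borrowed. Iterating a Markov chain to find stable information is used by Arora, Barak and Steurer \cite{ABS}. Extrapolation by a conformal map is Barvinok's interpolation method \cite{Ba}, and complex analysis is used to undo erasure noise in \cite{MS}. Revealing a few coordinates to make a posterior almost a product is the pinning argument of \cite{Mo}.

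\section{Proofs of the Main Results}

For $\delta>0$, let $\cQ_n(\delta)$ be the set of distributions $Q$ on $\cT^n$ that are supported on $\{d(\bt)\le\Delta+\delta\}$ and whose state marginal is pointwise at most $\e^{n\delta}P_S^n$. This set is convex and contains every $Q_i$. Furthermore,
\begin{equation}
Q\in\cQ_n(\delta),\ Q({\cal F})\ge\e^{-n\delta'}\ \Longrightarrow\ Q(\cdot|{\cal F})\in\cQ_n(\delta+\delta').\label{eq:her}
\end{equation}

We work with slightly improved channels. Let $\cA$ be the disjoint union of $\cT$ and ${\cal Y}$. The channel $V_\sigma$ from $\cT$ to $\cA$ outputs its input $t$ with probability $\sigma$, and otherwise outputs a sample of $W(\cdot|t)$. For $0\le\sigma'<\sigma$, let $\Gamma_{\sigma,\sigma'}$ be the following channel on $\cA$. It keeps each $y\in{\cal Y}$. It keeps $t\in\cT$ with probability $\sigma'/\sigma$, and otherwise replaces it by a sample of $W(\cdot|t)$. Then $V_\sigma\Gamma_{\sigma,\sigma'}=V_{\sigma'}$ and $V_0=W$.

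We write $\imath(K;B):=\log\frac{P_{B|K}(B|K)}{P_B(B)}$. If a random variable $Z$ satisfies $\E\e^{-Z}\le1$, then $\E\max(Z,0)\le\E Z+1$, and for $x>0$,
\begin{equation}
\Pr\{Z<-x\}\le\e^{-x},\qquad\Pr\{Z>x\}\le\frac{\E Z+1}{x}.\label{eq:llr}
\end{equation}
This applies to every log-likelihood ratio under the law in its numerator. In particular, if $K\mk B\mk B'$, it applies to $Z=\imath(K;B)-\imath(K;B')$, whose mean is $I(K;B|B')$.

We begin with the information spectrum bound.

\begin{lm}\label{lm:spec}
Let $r>C(\Delta)$. For every sufficiently small $\delta>0$ the following holds for all $n$, all $\sigma\in[0,\delta]$ and all $Q\in\cQ_n(\delta)$. If $\bT\sim Q$, $\bA\sim V_\sigma(\cdot|\bT)$, and $K$ is a finite-valued random variable with $K\mk\bT\mk\bA$, then
\[
\Pr\{\imath(K;\bA)\ge nr,\ \imath(K;\bT)\le\imath(K;\bA)+n\delta\}\le\e^{-n\delta}.
\]
\end{lm}

The proof is in Appendix \ref{ap:spec}. From now on we fix $R>r>C(\Delta)$ and a number $\delta\le\min\{1,(R-r)/7\}$ for which Lemma \ref{lm:spec} holds. We set $\sigma_0:=\delta/2$ and $V:=V_{\sigma_0}$. All constants below, including thresholds on $n$, are independent of the input distribution and of the code.

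The next lemma is the usual second moment bound for resolvability \cite{HV}.

\begin{lm}\label{lm:samp}
Let $(K,B)$ be finite-valued, and let ${\cal E}$ be a set of pairs on which $\imath(k;b)\le\beta$. Draw $K_1,\dots,K_m$ independently from $P_K$, and set
\[
\check P(b):=\frac1m\sum_{j=1}^mP_{B|K}(b|K_j)\,1\{(K_j,b)\in{\cal E}\}.
\]
Then $\E\|\check P-P_B\|_1\le\Pr\{(K,B)\notin{\cal E}\}+\sqrt{\e^\beta/m}$.
\end{lm}

{\it Proof:} We have $\E\check P\le P_B$, and the total deficit is $\Pr\{(K,B)\notin{\cal E}\}$. The variance of $\check P(b)$ is at most $\e^\beta P_B(b)^2/m$. Summing the standard deviations over $b$ gives the bound. \fin

We now define the walk. Given $Q$ on $\cT^n$, $\sigma\in(0,1]$ and $p\in(0,1]$, the {\it $(Q,\sigma,p)$-walk} starts at $\bA^{(0)}\sim QV_\sigma$. Its step $l\ge1$ uses fresh randomness and has three parts.
\begin{enumerate}
\item Draw $\bT^{(l)}$ from the posterior distribution of the input of $V_\sigma$, under the prior $Q$, given the output $\bA^{(l-1)}$.
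\item Draw a set $\cI^{(l)}$ that contains each coordinate independently with probability $p$.
\item Obtain $\bA^{(l)}$ from $\bA^{(l-1)}$ by redrawing each coordinate $k\in\cI^{(l)}$ from $V_\sigma(\cdot|T^{(l)}_k)$.
\end{enumerate}
By induction, both $(\bT^{(l)},\bA^{(l-1)})$ and $(\bT^{(l)},\bA^{(l)})$ have the law $Q(\bt)V_\sigma(\ba|\bt)$.

For $0<\eta\le\sigma$, a function $f$ on $\cA^n$ is called {\it $(\sigma,\eta)$-smooth} if
\[
f(\ba)=\sum_{\bm b}\Gamma_{\sigma,\sigma-\eta}(\bm b|\ba)F(\bm b)\quad\mbox{for some }F:\cA^n\to[0,1].
\]
The following lemma extrapolates smooth functions along any walk.

\begin{lm}\label{lm:cont}
For every $\eta\in(0,1)$ and every integer $L\ge1$ there is $c_0>0$ such that the following holds for all large $n$. There are a map $(f,\ba)\mapsto z(f,\ba)$ with at most $\exp(\e^{n\delta})$ values, and real functions $\Phi_0,\dots,\Phi_L$, such that
\[
\E\left|\Phi_l\big(z(f,\bA^{(0)});\bA^{(0)},\dots,\bA^{(l)}\big)-f(\bA^{(l)})\right|\le\e^{-c_0n}
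\]
for all $l\le L$, all $(Q,\sigma,p)$-walks with $\sigma\ge\eta$, and all $(\sigma,\eta)$-smooth $f$. The maps $z$ and $\Phi_l$ do not depend on $Q$, $\sigma$ or $p$.
\end{lm}

The proof is in Appendix \ref{ap:cont}. We call $z(f,\ba)$ the {\it germ} of $f$ at $\ba$. Our first proposition shows that, for a fixed input distribution, there are few essentially different decision rules.

\begin{pro}\label{pro:test}
There is $c_1>0$ such that, for all large $n$ and every $\mu\in\cQ_n(\delta)$, the $(\sigma_0,\sigma_0)$-smooth functions can be divided into at most $\exp(\e^{n(r+4\delta)})$ classes, with
\[
\sum_{\ba}\mu V(\ba)|f(\ba)-f'(\ba)|\le\e^{-c_1n}
\]
whenever $f$ and $f'$ belong to the same class.
\end{pro}

{\it Proof:} Set $L:=\lceil\delta^{-1}\log|\cA|\rceil+1$ and $\theta:=\delta/(2L)$. Run the $(\mu,\sigma_0,1)$-walk and put $K:=\bA^{(0)}$. Since $p=1$,
\[
K\mk\bT^{(1)}\mk\bA^{(1)}\mk\cdots\mk\bT^{(L)}\mk\bA^{(L)}.
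\]
Let $\alpha_l:=\imath(K;\bT^{(l)})$ and $\beta_l:=\imath(K;\bA^{(l)})$. By (\ref{eq:llr}) and $\alpha_1\le-\log P_K(K)$, the inequalities
\[
\alpha_1\le n(\log|\cA|+\theta),\qquad\beta_l\le\alpha_l+n\theta\ \ (1\le l\le L),\qquad\alpha_{l+1}\le\beta_l+n\theta\ \ (1\le l<L)
\]
all hold, except with probability at most $2L\e^{-n\theta}$. Suppose that they hold and that $\beta_L>n(r+\delta)$. Then $\beta_l\ge nr$ for every $l$, and
\[
\sum_{l=1}^L(\alpha_l-\beta_l)=\alpha_1-\beta_L+\sum_{l<L}(\alpha_{l+1}-\beta_l)\le n(\log|\cA|+L\theta)\le nL\delta.
\]
Thus the event of Lemma \ref{lm:spec} occurs for $(K,\bT^{(l)},\bA^{(l)})$ for some $l$. It follows that
\begin{equation}
\Pr\{\beta_L>n(r+\delta)\}\le2L\e^{-n\theta}+L\e^{-n\delta}.\label{eq:mix}
\end{equation}

Apply Lemma \ref{lm:cont} with $\eta=\sigma_0$. For a smooth $f$, let $e_f(k)$ be the conditional mean, given $K=k$, of the absolute error in that lemma at step $L$. Apply Lemma \ref{lm:samp} with $B=\bA^{(L)}$, ${\cal E}=\{\imath\le n(r+\delta)\}$ and $m=\lceil\e^{n(r+2\delta)}\rceil$. By (\ref{eq:mix}), there are points $k_1,\dots,k_m$, depending on $f$, such that
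\[
\|\check P-\mu V\|_1+\frac1m\sum_je_f(k_j)\le\zeta_n:=2L\e^{-n\theta}+L\e^{-n\delta}+\e^{-n\delta/2}+\e^{-c_0n}.
\]
Classify $f$ by these points and its germs at them. The number of classes is at most $(|\cA|^n\exp(\e^{n\delta}))^m\le\exp(\e^{n(r+4\delta)})$. If $f$ and $f'$ are in the same class, then
\begin{align*}
\sum_{\ba}\mu V(\ba)|f(\ba)-f'(\ba)|
&\le\|\check P-\mu V\|_1+\frac1m\sum_j\E\big[|f-f'|(\bA^{(L)})\,\big|\,K=k_j\big]\\
&\sleq{a}\|\check P-\mu V\|_1+\frac1m\sum_j\big(e_f(k_j)+e_{f'}(k_j)\big)\le2\zeta_n.
\end{align*}
Step (a) holds because $\Phi_L$ gives the same estimate for $f$ and $f'$ on every path that starts at $k_j$. \fin

In a code the input distribution changes with the message, so Proposition \ref{pro:test} does not apply directly. We next show that the output distributions fall into few groups, each dominated by one distribution up to a small exponential factor. For distributions $P,G$ on $\cA^n$, set
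\[
\ex_\varepsilon(P\|G):=\sum_{\ba}\max\{P(\ba)-\e^{n\varepsilon}G(\ba),0\}.
\]
This quantity does not increase when the same channel is applied to $P$ and $G$. Also,
\begin{equation}
P\{\ba:P(\ba)>2\e^{n\varepsilon}G(\ba)\}\le2\,\ex_\varepsilon(P\|G).\label{eq:ex}
\end{equation}
The following proposition is the main step of the converse.

\begin{pro}\label{pro:law}
For every $\varepsilon>0$ and all large $n$, there is a set ${\cal G}_n$ of at most $\exp(\e^{n(r+5\delta)})$ distributions on $\cA^n$ such that every $Q\in\cQ_n(\delta)$ satisfies $\ex_\varepsilon(QV\|G)\le1/8$ for some $G\in{\cal G}_n$.
\end{pro}

{\it Proof:} Let $\Theta$ and $q$ be large integers, which we fix below in this order. Set $\eta:=\delta/(4q)$ and $L:=\Theta q$, so that $L\eta=\Theta\delta/4$. For $\bT\sim Q$, let
\[
\bar H(\sigma):=\frac1n\sum_{k=1}^nH(T_k|\bA),\qquad\bA\sim V_\sigma(\cdot|\bT).
\]
This function is nonincreasing and takes values in $[0,\log|\cT|]$. Divide $[\delta/2,\delta]$ into $q$ intervals of length $2\eta$. The midpoint $\sigma$ of one of them satisfies
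\begin{equation}
\bar H(\sigma-\eta)-\bar H(\sigma+\eta)\le q^{-1}\log|\cT|.\label{eq:pin}
\end{equation}
Run the $(Q,\sigma,\eta)$-walk and put $K:=\bA^{(0)}$.

{\it 1) The walk forgets all but about $nr$ nats of its start.} Since $I(K;\bA^{(0)})\le n\log|\cA|$, there is $l<L$ with
\begin{equation}
I(K;\bA^{(l)})-I(K;\bA^{(l+1)})\le nL^{-1}\log|\cA|.\label{eq:drop}
\end{equation}
Write $\bA=\bA^{(l)}$, $\bT=\bT^{(l+1)}$ and $\cI=\cI^{(l+1)}$. Then
\begin{align*}
I(K;\bA^{(l+1)})&\le I(K;\bT)+I(K;A_{\cI^c}|\bT,\cI)\\
&\sleq{a}I(K;\bT)+(1-\eta)\sum_kI(K;A_k|A^{k-1},\bT)\\
&\seq{b}I(K;\bA)-\eta I(K;\bA|\bT).
\end{align*}
Step (a) uses the chain rule and the independence of the $A_k$ given $\bT$. Step (b) uses $K\mk\bA\mk\bT$. By (\ref{eq:drop}),
\[
I(K;\bA|\bT)\le n\xi,\qquad\xi:=\frac{4\log|\cA|}{\Theta\delta}.
\]
We take $\Theta$ so large that $\xi\le1/2$.

Let $\tilde\bA\sim V_\sigma(\cdot|\bT)$ be a new output with $K\mk\bT\mk\tilde\bA$. Marton's inequality \cite{Ma} states that a distribution $P'$ and a product distribution $P$ on $\cA^n$ have a coupling with mean Hamming distance at most $\sqrt{nD(P'\|P)/2}$. We apply it conditionally on $(K,\bT)$. By Jensen's inequality, $\bA$ and $\tilde\bA$ can be coupled with mean distance at most $n\sqrt{\xi/2}$. Fano's inequality then gives
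\[
H(\tilde\bA|K)\le H(\bA|K)+n\xi_1,\qquad\xi_1:=h(\sqrt{\xi/2})+\sqrt{\xi/2}\,\log|\cA|.
\]
Since $H(\tilde\bA)=H(\bA)$ and $I(K;\bT)\le I(K;\bA)$, we obtain
\[
I(K;\bT|\tilde\bA)=I(K;\bT)-I(K;\tilde\bA)\le n\xi_1.
\]
Suppose that $\imath(K;\bA)>n(r+2\delta)$. Then one of the differences $\imath(K;\bA)-\imath(K;\bT)$ and $\imath(K;\bT)-\imath(K;\tilde\bA)$ exceeds $n\delta$, or the event of Lemma \ref{lm:spec} occurs for $(K,\bT,\tilde\bA)$. By (\ref{eq:llr}), we can fix $\Theta$ so that for large $n$,
\begin{equation}
\Pr\{\imath(K;\bA^{(l)})>n(r+2\delta)\}\le\frac{n(\xi+\xi_1)+2}{n\delta}+\e^{-n\delta}\le\frac1{32}.\label{eq:forget}
\end{equation}

{\it 2) The walk can be imitated from germs at its start.} Let $\bB$ be the output of $\Gamma_{\sigma,\sigma-\eta}$ for the input $\bA$. The $n|\cT|$ functions
\[
\psi_{k,t}(\ba):=\E\big[\Pr\{T_k=t|\bB\}\,\big|\,\bA=\ba\big]
\]
are $(\sigma,\eta)$-smooth. Let $Z(\ba)$ be the list of their germs at $\ba$.

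Given a path $\ba^{(0)},\dots,\ba^{(j)}$ and the list $Z(\ba^{(0)})$, the function $\Phi_j$ of Lemma \ref{lm:cont} provides an estimate of $\psi_{k,t}(\ba^{(j)})$. Clip this estimate to $[0,1]$, add $1/n$, and normalize over $t$. This gives a distribution $\hat p_k$ on $\cT$. The {\it model walk} makes the same steps as the true walk, except that the input letters in the selected coordinates $k$ are drawn independently from the $\hat p_k$. Let $\hat P(\cdot|\ba^{(0)})$ be its distribution after $l$ steps. This distribution is determined by $\sigma$, $l$, $\ba^{(0)}$ and $Z(\ba^{(0)})$.

We compare the two walks at step $j+1$. Write now $\bA=\bA^{(j)}$, $\bT=\bT^{(j+1)}$ and $\cI=\cI^{(j+1)}$. Both walks generate the next point from $(\bA,\cI,T_\cI)$ by the same kernel. Hence the conditional divergence of this step, averaged over the true path, is at most
\begin{equation}
\eta\sum_k\E[-\log\hat p_k(T_k)]-H(T_\cI|\bA,\cI).\label{eq:step}
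\end{equation}
By Lemma \ref{lm:cont}, all estimates are within $1/n$ of the true values, except with probability at most $n^2|\cT|\e^{-c_0n}$. When they are, $\hat p_k(t)\ge\psi_{k,t}(\bA)/(1+2|\cT|/n)$. In every case $\hat p_k(t)\ge1/(2n|\cT|)$. Therefore
\[
\E[-\log\hat p_k(T_k)]\le\E[-\log\psi_{k,T_k}(\bA)]+o(1)\le H(T_k|\bB)+o(1),
\]
where the last step is Jensen's inequality. So the first term of (\ref{eq:step}) is at most $n\eta(\bar H(\sigma-\eta)+o(1))$.

For the second term, put $\cI_k:=\cI\cap\{1,\dots,k-1\}$. Then
\[
H(T_\cI|\bA,\cI)=\eta\sum_kH(T_k|\bA,\cI_k,T_{\cI_k})\sgeq{c}n\eta\bar H(\sigma+\eta).
\]
To see step (c), note that $(\bA,\cI_k,T_{\cI_k})$ reveals each input letter independently with probability at most $\sigma+\eta$, and otherwise shows an output of $W$. It can thus be simulated from an output of $V_{\sigma+\eta}$.

By (\ref{eq:pin}), the chain rule and data processing,
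\[
\E D\big(P_{\bA^{(l)}|K}(\cdot|K)\,\big\|\,\hat P(\cdot|K)\big)\le nL\eta\Big(\frac{\log|\cT|}q+o(1)\Big)=n\Big(\frac{\Theta\delta\log|\cT|}{4q}+o(1)\Big).
\]
By (\ref{eq:llr}), we can fix $q$ so that for large $n$,
\begin{equation}
\Pr\big\{P_{\bA^{(l)}|K}(\bA^{(l)}|K)>\e^{n\varepsilon}\hat P(\bA^{(l)}|K)\big\}\le\frac1{32}.\label{eq:imit}
\end{equation}

{\it 3) Choice of the starting points.} Apply Lemma \ref{lm:samp} with $B=\bA^{(l)}$ and $m=\lceil\e^{n(r+3\delta)}\rceil$. Take for ${\cal E}$ the set on which neither the event in (\ref{eq:forget}) nor that in (\ref{eq:imit}) occurs. We obtain $k_1,\dots,k_m$ with
\[
\|\check P-QV_\sigma\|_1\le\frac1{16}+\e^{-n\delta/2}\le\frac18,\qquad
\check P\le\e^{n\varepsilon}G',\qquad G':=\frac1m\sum_j\hat P(\cdot|k_j).
\]
Thus $\ex_\varepsilon(QV_\sigma\|G')\le1/8$, and $G:=G'\Gamma_{\sigma,\sigma_0}$ satisfies $\ex_\varepsilon(QV\|G)\le1/8$. The distribution $G$ is determined by $\sigma$, $l$, the points $k_j$ and the lists $Z(k_j)$. For large $n$, the number of possibilities is at most
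\[
qL\big(|\cA|^n\exp(n|\cT|\e^{n\delta})\big)^m\le\exp(\e^{n(r+5\delta)}).
\]
This proves the proposition. \fin

We now replace $1/8$ by an exponentially small quantity.

\begin{pro}\label{pro:boost}
For every $\varepsilon>0$ there is $c_2>0$ such that the following holds for all large $n$. There is a set ${\cal G}^*_n$ of at most $\exp(\e^{n(r+6\delta)})$ distributions such that every $Q\in\cQ_n(\delta/2)$ satisfies $\ex_\varepsilon(QV\|G)\le\e^{-c_2n}$ for some $G\in{\cal G}_n^*$.
\end{pro}

{\it Proof:} Let $v$ be the smallest positive entry of the single-letter matrix $V$. Let ${\cal N}(\ba)$ be the Hamming ball of radius $\rho n$ around $\ba$. Choose $\rho>0$ so small that $2v^{-\rho n}|{\cal N}(\ba)|\le\e^{n\varepsilon/4}$ for large $n$.

Given $Q'\in\cQ_n(\delta)$, take $G'\in{\cal G}_n$ from Proposition \ref{pro:law} with $\varepsilon/2$ in place of $\varepsilon$. Set
\[
{\cal B}:=\{\ba:Q'V(\ba)\le2\e^{n\varepsilon/2}G'(\ba)\},\qquad{\cal F}:=\{\bt:V({\cal B}|\bt)\ge1/2\}.
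\]
By (\ref{eq:ex}), $Q'V({\cal B})\ge3/4$, and hence $Q'({\cal F})\ge1/2$.

Call $(\bt,\ba)$ {\it covered} if some $\ba'\in{\cal B}\cap{\cal N}(\ba)$ has $V(\ba'|\bt)>0$. For such an $\ba'$ we have $V(\ba|\bt)\le v^{-\rho n}V(\ba'|\bt)$. Consequently,
\[
\sum_{\bt:\,(\bt,\ba)\ {\rm covered}}Q'(\bt)V(\ba|\bt)\le v^{-\rho n}\sum_{\ba'\in{\cal B}\cap{\cal N}(\ba)}Q'V(\ba')\le\e^{3n\varepsilon/4}G''(\ba).
\]
Here $G''(\ba)$ is the average of $G'$ over ${\cal N}(\ba)$, which is again a probability distribution. By the blowing-up inequality \cite{Ma}, the $\rho n$-neighborhood of a set of product measure at least $1/2$ has measure at least $1-\e^{-n\rho^2}$ for large $n$. So for each $\bt\in{\cal F}$, the pair $(\bt,\bA)$ is covered with conditional probability at least $1-\e^{-n\rho^2}$.

Start with $Q'=Q$, remove ${\cal F}$, normalize the remainder, and repeat as long as the remaining $Q$-mass is at least $\e^{-n\delta/2}$. By (\ref{eq:her}), each normalized remainder lies in $\cQ_n(\delta)$. The mass is at least halved in each round, so there are at most $n$ rounds. Let $G$ be the average of the distributions $G''$ obtained. Since $n\e^{3n\varepsilon/4}\le\e^{n\varepsilon}$ for large $n$,
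\[
\ex_\varepsilon(QV\|G)\le\e^{-n\rho^2}+\e^{-n\delta/2}.
\]
There are at most $n|{\cal G}_n|^n\le\exp(\e^{n(r+6\delta)})$ choices for $G$. \fin

{\it Proof of Theorem \ref{th:main}:} We use only that $Q_i\in\cQ_n(\delta/2)$ for every $i$. Put $P_i:=Q_iV$ and $f_i(\ba):=\Gamma_{\sigma_0,0}({\cal D}_i|\ba)$. Each $f_i$ is $(\sigma_0,\sigma_0)$-smooth, and $\sum_{\ba}P_i(\ba)f_j(\ba)=Q_iW({\cal D}_j)$. Thus for $i\ne j$,
\begin{equation}
1-{\rm P}_{\rm e,1}^{(n)}-{\rm P}_{\rm e,2}^{(n)}\le\sum_{\ba}P_i(\ba)|f_i(\ba)-f_j(\ba)|.\label{eq:sep}
\end{equation}

Take $c_1$ from Proposition \ref{pro:test} and set $\varepsilon:=c_1/3$. Group the messages by the distribution $G$ that Proposition \ref{pro:boost} assigns to $Q_i$. Within a group, let $\mu\in\cQ_n(\delta)$ be the average of the $Q_i$, and set
\[
{\cal H}_i:=\{\ba:P_i(\ba)>2\e^{2n\varepsilon}\mu V(\ba)\}.
\]
On ${\cal H}_i$ we have $P_i>2\e^{n\varepsilon}G$ or $G>\e^{n\varepsilon}\mu V$. By (\ref{eq:ex}), the first event has $P_i$-probability at most $2\e^{-c_2n}$. The average over the group of the probability of the second event is
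\[
\mu V\{G>\e^{n\varepsilon}\mu V\}\le\e^{-n\varepsilon}.
\]
By Markov's inequality, at least $N/2$ messages satisfy
\begin{equation}
P_i({\cal H}_i)\le4\e^{-c_2n}+2\e^{-n\varepsilon}.\label{eq:good}
\end{equation}

Divide each group according to the class of $f_i$ in Proposition \ref{pro:test}, applied with the $\mu$ of that group. Since $R\ge r+7\delta$, the total number of parts is at most $\exp(2\e^{n(r+6\delta)})<N/2$ for large $n$. Hence two messages $i\ne j$ that satisfy (\ref{eq:good}) lie in the same part. For this pair,
\begin{align*}
1-{\rm P}_{\rm e,1}^{(n)}-{\rm P}_{\rm e,2}^{(n)}
&\sleq{a}P_i({\cal H}_i)+2\e^{2n\varepsilon}\sum_{\ba}\mu V(\ba)|f_i(\ba)-f_j(\ba)|\\
&\sleq{b}4\e^{-c_2n}+4\e^{-n\varepsilon}.
\end{align*}
Step (a) uses (\ref{eq:sep}) and the definition of ${\cal H}_i$. Step (b) uses (\ref{eq:good}), Proposition \ref{pro:test} and $c_1=3\varepsilon$. The theorem follows for any $c<\min\{c_2,\varepsilon\}$. \fin

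{\it Proof of Corollary \ref{co:avg}:} Achievability follows from Theorem \ref{th:SM}. Suppose that codes with $N\ge\exp(\e^{nR})$, $R>C(\Delta)$, meet the average constraint and have vanishing error probabilities. By Markov's inequality, the event $\{d(\bT)\le\Delta+\delta/2\}$ has $Q_i$-probability at least $\delta/(2\Delta+\delta)$. Condition each $Q_i$ on this event. For large $n$ the resulting distributions lie in $\cQ_n(\delta/2)$. The error probabilities grow by at most a constant factor, so they still vanish. This contradicts the preceding proof. \fin

\appendices

\section{Proof of Property \ref{pr:C}}\label{ap:C}

It suffices to preserve $|\cT|-1$ values of $P_{SX}$ and the two values $H(Y|U)$ and $H(S|U)$. These are averages of continuous functions of $P_{SX|U}(\cdot|u)$. The support lemma \cite{CK} gives part a).

For part b), choose $x_0(s)$ with $d(s,x_0(s))=0$. By assumption, there is $(s_1,x_1)$ with $W(\cdot|s_1,x_1)\ne W(\cdot|s_1,x_0(s_1))$. Let strategy $0$ send $x_0(S)$. Let strategy $1$ do the same, except that it sends $x_1$ when $S=s_1$. The two strategies produce different output distributions.

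Let a bit $U_0$, independent of $S$, select strategy $1$ with a small positive probability. Then $I(U_0;S)=0<I(U_0;Y)$ and $\E d<\Delta$. Now use this scheme with probability $\theta$, and an optimizer $U^*$ otherwise. Make this choice independently of $S$ and include it in $U$. Then $\E d<\Delta$ and
\[
I(U;S)=(1-\theta)I(U^*;S),\qquad I(U;Y)\ge(1-\theta)I(U^*;Y)+\theta I(U_0;Y),
\]
where each term is evaluated under its own scheme. Both constraints are strict, and letting $\theta\to0$ proves part b). \fin

\section{Proof of Theorem \ref{th:SM}}\label{ap:SM}

By Property \ref{pr:C} b), it suffices to achieve every $R$ with $I(U;S)<R<I(U;Y)$ when $\E d<\Delta$. Draw $M=\lceil\e^{nR}\rceil$ words $\bm u(1),\dots,\bm u(M)$ from $P_U^n$. Given $\bm s$, the encoder selects $K=k$ with probability proportional to $P_{S|U}(\bm s|\bm u(k))$, and draws the input from $P_{X|US}(\cdot|\bm u(K),\bm s)$. This is the likelihood encoder of \cite{SCP}.

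Consider the ideal law in which $K$ is uniform and $\bS\sim P_{S|U}(\cdot|\bm u(K))$. Since $R>I(U;S)$, the resolvability theorem \cite{HV} shows that the mean variational distance between the true and ideal laws tends to zero. Under the ideal law, $K$ can be decoded because $R<I(U;Y)$, and the distortion converges to $\E d$ in probability. Fix a codebook for which all three properties hold.

By Hoeffding's inequality, two random maps from $\{1,\dots,M\}$ to $\{1,\dots,n\}$ agree on more than a fraction $2/n$ of the points with probability at most $\exp(-2M/n^2)$. So there are $N=\lfloor\exp(M/n^2)\rfloor$ maps $\tau_i$, any two of which agree on at most that fraction.

For message $i$, the encoder appends the tag $\tau_i(K)$ using $\lceil\sqrt n\rceil$ further channel uses. The two strategies of Appendix \ref{ap:C} form a channel of positive capacity, so the maximal error probability for the tag vanishes. If the total distortion would exceed $\Delta$, the encoder sends letters of zero distortion instead. This happens with vanishing probability, uniformly in $i$.

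The receiver accepts $j$ if the decoded tag equals the value of $\tau_j$ at the decoded index. Both error probabilities are at most $2/n+o(1)$, and the rate tends to $R$. \fin

\section{Proof of Lemma \ref{lm:spec}}\label{ap:spec}

Suppose that the lemma fails along a sequence $\delta\to0$. For a member of this sequence, let $P$ be the law of $(K,\bT,\bA)$. Let $\tilde P$ be $P$ conditioned on the event in the lemma, so that $\tilde P\le\e^{n\delta}P$. Below, expectations, entropies and mutual informations refer to $\tilde P$, while $\imath$ is still computed from $P$.

For $B=\bT$ or $B=\bA$, we have
\[
\E\,\imath(K;B)-I(K;B)=D(\tilde P_B\|P_B)-D(\tilde P_{B|K}\|P_{B|K}|\tilde P_K).
\]
Both divergences lie in $[0,n\delta]$. The definition of the event therefore gives
\begin{equation}
I(K;\bA)\ge n(r-\delta),\qquad I(K;\bS)\le I(K;\bT)\le I(K;\bA)+3n\delta.\label{eq:multi}
\end{equation}

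Let $J$ be uniform on $\{1,\dots,n\}$ and independent of all other variables. Set
\[
U_k:=(K,A^{k-1},S_{k+1}^n),\qquad U:=(U_J,J).
\]
Since $\tilde P_{\bS}\le\e^{2n\delta}P_S^n$, we have $D(\tilde P_{\bS}\|P_S^n)\le2n\delta$. It follows that
\begin{equation}
D(\tilde P_{S_J}\|P_S)\le2\delta,\qquad H(\bS)\ge nH(S_J)-2n\delta.\label{eq:state}
\end{equation}
Also $\E d(T_J)\le\Delta+\delta$. From (\ref{eq:multi}),
\begin{equation}
n(r-\delta)\le H(\bA)-\sum_kH(A_k|K,A^{k-1})\le nI(U;A_J).\label{eq:one}
\end{equation}
Next, we have
\begin{align}
-3n\delta&\le H(\bA)-H(\bS)-[H(\bA|K)-H(\bS|K)]\notag\\
&\seq{a}H(\bA)-H(\bS)-\sum_k[H(A_k|U_k)-H(S_k|U_k)]\notag\\
&\sleq{b}n[I(U;A_J)-I(U;S_J)]+2n\delta.\label{eq:two}
\end{align}
Step (a) is obtained by telescoping $H(A^k,S_{k+1}^n|K)$ over $k$. Step (b) uses (\ref{eq:state}).

The channel law is controlled by
\begin{equation}
n\delta\ge\sum_kD(\tilde P_{A_k|K\bT A^{k-1}}\|V_\sigma|\tilde P)\sgeq{c}nD(\tilde P_{A_J|UT_J}\|V_\sigma|\tilde P).\label{eq:soft}
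\end{equation}
The first inequality is the chain rule. Step (c) follows by convexity, because $(U_k,T_k)$ is a function of $(K,\bT,A^{k-1})$.

Let $\pi$ be the conditional law of $(T_J,A_J)$ given $U$. It is a random point of a fixed compact simplex. Pass to a subsequence along which it converges in distribution. By (\ref{eq:soft}) and Pinsker's inequality,
\[
\E\sum_{t,a}|\pi(t,a)-\pi_T(t)V_\sigma(a|t)|\le\sqrt{2\delta}.
\]
As $\sigma\le\delta\to0$, the limit satisfies $\pi(t,y)=\pi_T(t)W(y|t)$ almost surely. The marginal laws and conditional entropies given $U$ are expectations of continuous functions of $\pi$, so they converge.

Take the limiting $\pi_T$ as an auxiliary variable $U$. Then $U\mk(S,X)\mk Y$, $S\sim P_S$ and $\E d\le\Delta$. By (\ref{eq:one}) and (\ref{eq:two}), $I(U;Y)\ge r$ and $I(U;S)\le I(U;Y)$. Property \ref{pr:C} a) now gives $C(\Delta)\ge r$, a contradiction. \fin

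\section{Proof of Lemma \ref{lm:cont}}\label{ap:cont}

{\it 1) Decay of the orthogonal expansion.} Fix $t\in\cT$. Let $A\sim V_\sigma(\cdot|t)$ and $B\sim\Gamma_{\sigma,\sigma-\eta}(\cdot|A)$. The definitions give
\[
\sigma\Gamma_{\sigma,\sigma-\eta}(b|t)\ge\eta V_{\sigma-\eta}(b|t)\quad\mbox{for all }b.
\]
Hence, for every real function $\phi$,
\[
\E\,{\rm Var}(\phi(B)|A)\ge\sigma{\rm Var}(\phi(B)|A=t)\ge\eta{\rm Var}\,\phi(B).
\]
Thus conditional expectation given $A$ has norm at most $\sqrt{1-\eta}$ on centered functions.

Now let $f$ be $(\sigma,\eta)$-smooth. Let $f=\sum_\cI f_\cI$ be its orthogonal (Hoeffding) decomposition under a product measure $V_\sigma(\cdot|\bt)$. Here $f_\cI$ depends only on the coordinates in $\cI$ and is centered in each of them. Applying the above bound in each coordinate gives
\begin{equation}
\sum_\cI(1-\eta)^{-|\cI|}\|f_\cI\|_2^2\le1.\label{eq:decay}
\end{equation}

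{\it 2) One step.} Let $\bA,\bA'$ be consecutive points of the walk, and let $\bT$ be the input drawn between them. Let $\bA^\cI$ be $\bA$ with the coordinates in $\cI$ replaced by those of $\bA'$. For complex $u$, set
\[
\Psi(u):=\sum_\cI u^{|\cI|}(1-u)^{n-|\cI|}f(\bA^\cI)=\sum_i\Psi_iu^i,\qquad
\Psi_i=\sum_{|\cI|=i}\ \sum_{\cI'\subseteq\cI}(-1)^{|\cI\setminus\cI'|}f(\bA^{\cI'}).
\]
Then $\Psi(1)=f(\bA')$.

Given $\bT$, the pairs $(A_k,A_k')$ are independent. The map $\chi\mapsto(1-u)\chi(A_k)+u\chi(A_k')$ fixes constants and preserves means. It multiplies inner products of centered functions by
\[
g(u):=1-p+p(|1-u|^2+|u|^2).
\]
The map $f\mapsto\Psi(u)$ is the tensor product of these maps. So $\E[|\Psi(u)|^2|\bT]=\sum_\cI g(u)^{|\cI|}\|f_\cI\|_2^2$. By (\ref{eq:decay}), $\|\Psi(u)\|_2\le1$ on
\[
\{u:\ |1-u|^2+|u|^2\le(1-\eta)^{-1}\}.
\]
This is a disc with center $1/2$ and radius greater than $1/2$, so $0$ and $1$ are interior points.

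Let $\phi$ be a real M\"obius map of the unit disc onto this disc, with $\phi(0)=0$ and $\phi(w)=1$ for some $w\in(0,1)$. Let $M\ge1$ be the maximum of $|\phi|$ on the unit disc. Both $w$ and $M$ depend only on $\eta$. By Cauchy's estimate, the Taylor coefficients $\gamma_j$ of $\Psi\circ\phi$ satisfy $\|\gamma_j\|_2\le1$. For every integer $\nu\ge0$, it follows that
\[
\Big\|f(\bA')-\sum_{j\le\nu}\gamma_jw^j\Big\|_2\le\frac{w^\nu}{1-w}.
\]
Since $\phi(0)=0$, the coefficient $\gamma_j$ is a linear combination of the $\Psi_i$ with $i\le j$. The weight of $\Psi_i$ is a Taylor coefficient of $\phi^i$, which has modulus at most $M^i$. Therefore there are real numbers $\lambda_{\nu,\cI}$, depending only on $n,\nu,\eta$ and $\cI$, with
\begin{equation}
\E\Big|f(\bA')-\sum_{|\cI|\le\nu}\lambda_{\nu,\cI}f(\bA^\cI)\Big|\le\frac{w^\nu}{1-w},\qquad\sum_{|\cI|\le\nu}|\lambda_{\nu,\cI}|\le b(\nu),\label{eq:onestep}
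\end{equation}
where
\[
b(\nu):=\frac1{1-w}\sum_{i\le\nu}\binom ni(2M|\cA|)^i.
\]
There is a nondecreasing function $\omega$ with $\omega(\kappa)\to0$ as $\kappa\to0$ such that $b(\nu)\le\e^{n\omega(\kappa)+o(n)}$ whenever $\nu\le\kappa n+O(1)$.

{\it 3) Several steps.} An {\it overwrite of size $\nu$} is a map $o:\cA^n\to\cA^n$ that sets at most $\nu$ specified coordinates to specified letters. There are at most $b(\nu)$ such maps. If $f$ is $(\sigma,\eta)$-smooth, so is $f\circ o$. To see this, average $F$ over the specified coordinates, using $\Gamma_{\sigma,\sigma-\eta}$ with the specified letters as inputs.

Take integers $\nu_1,\dots,\nu_L$ and put $\bar\nu_l:=\nu_{l+1}+\dots+\nu_L$. For each overwrite $o$ of size $\bar\nu_l$, we define an estimate $\hat f_l(o)$ of $f(o(\bA^{(l)}))$. Let $\hat f_0(o)$ be $f(o(\bA^{(0)}))$ rounded down to a multiple of $\e^{-n}$. The list of these numbers is the germ $z(f,\bA^{(0)})$. For $l\ge1$, set
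\[
\hat f_l(o):=\sum_{|\cI|\le\nu_l}\lambda_{\nu_l,\cI}\,\hat f_{l-1}(o\circ o_\cI),
\]
where $o_\cI$ sets the coordinates in $\cI$ to those of $\bA^{(l)}$. This is well defined because $o\circ o_\cI$ has size $\bar\nu_{l-1}$. Let $\Phi_l$ be $\hat f_l$ evaluated at the identity map. It depends only on the germ and the path.

Let $\epsilon_l:=\E\max_o|\hat f_l(o)-f(o(\bA^{(l)}))|$. Apply (\ref{eq:onestep}) to each $f\circ o$, and bound the maximum of the resulting errors by their sum. This gives
\[
\epsilon_0\le\e^{-n},\qquad\epsilon_l\le b(\nu_l)\epsilon_{l-1}+\frac{b(\bar\nu_l)w^{\nu_l}}{1-w}.
\]
Hence, for all $l\le L$,
\begin{equation}
\epsilon_l\le\e^{-n}b(\bar\nu_0)^L+\frac1{1-w}\sum_{j=1}^Lw^{\nu_j}b(\bar\nu_j)^L.\label{eq:unroll}
\end{equation}
Take $\nu_j=\lceil\kappa_jn\rceil$, where $\kappa_1>\dots>\kappa_L>0$ are chosen successively so that
\[
L\omega(L\kappa_1)<\delta/2,\qquad L\omega(L\kappa_{j+1})<(\kappa_j/2)\log(1/w).
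\]
Every term in (\ref{eq:unroll}) is then exponentially small. The number of germs is at most $(\e^n+1)^{b(\bar\nu_0)}\le\exp(\e^{n\delta})$ for large $n$. \fin

\end{document}
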